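\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\PR}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\Wor}{\mathrm{Wor}}
\newcommand{\Symm}{\mathbb S}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}

\advance\oddsidemargin by-0.5in
\advance\evensidemargin by-0.5in
\advance\textwidth by 1in

\begin{document}

\title[Cherednik algebras in braided Heisenberg doubles]
{Rational Cherednik algebras in braided Heisenberg doubles: a direct proof}
\author{Claude}
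\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazlov and Berenstein derived from their theory of braided doubles that
rational Cherednik algebras embed into \emph{braided Heisenberg doubles}.
We give a short, self-contained proof which needs none of that theory.
It rests on one identity: the braided derivatives of a Nichols-Woronowicz
algebra restrict to partial derivatives and divided differences of
polynomials. The same argument covers the restricted Cherednik algebra and
the deformed double, and yields the PBW theorem in characteristic zero.
At $t=0$, the unrestricted algebra requires a slightly larger double than
originally stated, which we supply.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\begin{center}
\textsc{Introduction}
\end{center}

This paper is about the main theorem of Bazlov and Berenstein \cite{BB},
which connects two constructions attached to a complex reflection group
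$G\le GL(V)$:

\textbullet\quad The rational Cherednik algebra $H_{t,c}(G)$ of Etingof and
Ginzburg \cite{EG}, together with its finite-dimensional quotient
$\overline H_{0,c}(G)$ at $t=0$, studied by Gordon \cite{Go}.

\textbullet\quad The Nichols-Woronowicz algebra $\B(Y_G)$, which has one
generator for each reflection. It contains the coinvariant algebra of $G$.
This was shown by Bazlov \cite{B} for Coxeter groups and by Kirillov and
Maeno \cite{KM} in general, following Fomin and Kirillov \cite{FK} and
Majid \cite{M2}.

The theorem says that $\overline H_{0,c}(G)$ embeds, for generic $c$, in the
braided Heisenberg double built from $\B(Y_G)$, and that $H_{t,c}(G)$ with
$t\ne0$ embeds in an enlarged or a deformed version of this double.

In \cite{BB} the embedding comes at the end of a long chain of results.
These are the classification of free braided doubles, the calculus of
triangular ideals, the description of minimal doubles by quasibraided
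factorials, the theory of perfect subquotients, the PBW theorem for
$H_{t,c}(G)$, and the minimality of Cherednik algebras. We know of no other
proof. The generalisation in \cite{BB2} is built on the same theory, and
\cite{BB3,L} quote the result from \cite{BB}.

We remove this chain by never analysing $H_{t,c}(G)$ itself. We write down a
homomorphism out of it and work in the target. The target has a triangular
decomposition, as one sees from its Fock module, so it is enough to find the
kernel on the two polynomial halves. On each half the kernel is stable under
partial derivatives or under divided differences, and this determines it at
once. The PBW theorem becomes a consequence of the embedding.

The individual tools are known. The derivation criterion in
Lemma~\ref{lem:der} goes back to Nichols \cite{N}. Arguments with the Fock
module are standard for Heisenberg doubles, see \cite{SY} and, for
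Nichols-Woronowicz algebras, \cite{Ma}. The closest earlier work is
\cite{B,KM}. For the module $Y_G$, identity \eqref{eq:key} below is
\cite[Proposition~4.3]{KM}, and it appears before that in \cite{M2,B}.
The induction in Lemma~\ref{lem:ker}(b) is a variant of
\cite[Lemma~4.2]{KM}. Our contribution is to show that these tools suffice
for the whole theorem. We allow a component of trivial $G$-degree in
\eqref{eq:key}, which handles $t\ne0$. We obtain commutativity from the same
identity, and we reduce the deformed double to an undeformed one. Neither
Chevalley's theorem nor the top degree of the coinvariant algebra is used.

\tableofcontents

\section{Overview of main results}
\label{sect:overview}

Here we define the algebras involved and state the two theorems. They are
proved in Sections~\ref{sect:bhd}--\ref{sect:cherednik}. Statements of
\cite{BB} are numbered as in the arXiv text entitled \emph{Braided doubles},
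and are cited only for comparison.

\subsection*{Notation}
Let $\kk$ be a field, $V\ne0$ a finite-dimensional $\kk$-vector space and
$G\le GL(V)$ any finite group. The dual of a $G$-module carries the
contragredient action. Let $\PR$ be the set of \emph{reflections} in $G$,
that is, of elements $s$ with $\operatorname{rank}(1-s)=1$. For $s\in\PR$
choose $\alpha_s\in V^*$ and $\check\alpha_s\in V$ such that
$(1-s)v=\langle\alpha_s,v\rangle\check\alpha_s$. We write $S(V)^N_+$ for the
invariants of a subgroup $N$ that have no constant term.

\subsection{Rational Cherednik algebras}

Fix $t\in\kk$ and a conjugation-invariant function $c\colon\PR\to\kk$. The
algebra $H_{t,c}(G)$ is generated by $V$, $\kk G$ and $V^*$ with relations
$[v,v']=[f,f']=0$, $gvg^{-1}=g(v)$, $gfg^{-1}=g(f)$ and
\begin{equation}
\label{eq:cher}
 [f,v]=t\langle f,v\rangle+\sum_{s\in\PR}c_s\langle f,(1-s)v\rangle\, s,
\end{equation}
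where $v,v'\in V$, $f,f'\in V^*$, $g\in G$. The \emph{restricted} algebra
$\overline H_{0,c}(G)$ is the quotient of $H_{0,c}(G)$ by the ideal generated
by $S(V)^G_+$ and $S(V^*)^G_+$. Let $G_\PR$ be the subgroup generated by
$\PR$, and $G_c$ the subgroup generated by the reflections with $c_s\ne0$.

\subsection{Braided Heisenberg doubles}

A \emph{Yetter-Drinfeld module} will mean a finite-dimensional $G$-module
$Y=\bigoplus_{h\in G}Y_h$ with $g(Y_h)=Y_{ghg^{-1}}$. Its braiding is
$\Psi(y\otimes z)=h(z)\otimes y$ for $y\in Y_h$. We identify
$(Y^*)^{\otimes n}$ with $(Y^{\otimes n})^*$ factor by factor, so that the
transpose $\Psi^*$ is a braiding on $Y^*=\bigoplus_h Y_h^*$.

Let $\Psi_i$ denote $\Psi$ acting in positions $i,i+1$. The \emph{Woronowicz
symmetriser} $\Wor(\Psi)$ acts on $Y^{\otimes n}$ by
$[n]!_\Psi=\sum_{w\in\Symm_n}\Psi_w$, where
$\Psi_w=\Psi_{i_1}\cdots\Psi_{i_l}$ for any reduced word $(i_1,\dots,i_l)$
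of $w$ \cite{W}. Put $I(Y)=\ker\Wor(\Psi)$ and $I(Y^*)=\ker\Wor(\Psi^*)$.
The \emph{Nichols-Woronowicz algebras} are $\B(Y)=T(Y)/I(Y)$ and
$\B(Y^*)=T(Y^*)/I(Y^*)$.

\begin{definition*}
The \emph{braided Heisenberg double} $\HH_Y$ is generated by $\B(Y)$, $\kk G$
and $\B(Y^*)$ with relations
\begin{equation}
\label{eq:heis}
 gyg^{-1}=g(y),\qquad g\xi g^{-1}=g(\xi),\qquad
 [\xi,y]=\langle\xi,y\rangle\,h
\end{equation}
for $g,h\in G$, $y\in Y$, $\xi\in Y_h^*$.
\end{definition*}

Two Yetter-Drinfeld modules are needed. For a $G$-module $X$, let $X^\circ$
be $X$ placed in $G$-degree $1$. Let
\[
 Y_G=\bigoplus_{s\in\PR}(1-s)V
\]
be the external direct sum, in which summand $s$ has $G$-degree $s$, and
$g\in G$ maps summand $s$ to summand $gsg^{-1}$ by its action on $V$. Write
$[s]$ for the vector $\check\alpha_s$ of summand $s$, and $\{[s]^*\}$ for the
dual basis. Define
\[
 \theta(v)=\sum_{s\in\PR}c_s\langle\alpha_s,v\rangle[s]\in Y_G,\qquad
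 \theta'(f)=\sum_{s\in\PR}\langle f,\check\alpha_s\rangle[s]^*\in Y_G^*.
\]
Both maps are $G$-linear. Indeed, $\theta(v)=(c_s(1-s)v)_{s\in\PR}$, and
$\theta'$ is the transpose of the summation map $\sigma\colon Y_G\to V$.

\begin{example*}
For $\Symm_n$ acting on $\mathbb C^n$, with $c=1$, one has
$\theta(e_i)=\sum_{j\ne i}[ij]$, where $[ij]=-[ji]$ is the vector $e_i-e_j$
of summand $(ij)$. These are the Dunkl elements of \cite{FK}.
\end{example*}

\subsection{The embedding theorem}

Call a homomorphism $H_{t,c}(G)\to\HH_Y$ \emph{triangular} if it is the
identity on $G$ and sends $V$ to $Y$ and $V^*$ to $Y^*$. An embedding
\emph{as a subdouble} is an injective triangular homomorphism.

\begin{theoremA}
Over any field there are triangular homomorphisms
\begin{align*}
 \Phi_1&\colon H_{t,c}(G)\to\HH_{V^\circ\oplus Y_G},
   & v&\mapsto(tv,\theta v), & f&\mapsto(f,\theta'f),\\
 \Phi_2&\colon H_{0,c}(G)\to\HH_{Y_G},
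   & v&\mapsto\theta v, & f&\mapsto\theta'f,\\
 \Phi_3&\colon H_{t,c}(G)\to\HH_{V^\circ\oplus V^\circ\oplus Y_G},
   & v&\mapsto(v,0,\theta v), & f&\mapsto(tf,f,\theta'f).
\end{align*}
Suppose that $\operatorname{char}\kk=0$. Then:

1. $\Phi_1$ is injective if $t\ne0$.

2. The kernel of $\Phi_2$ is the ideal generated by $S(V)^{G_c}_+$ and
$S(V^*)^{G_\PR}_+$. So $\Phi_2$ always factors through
$\overline H_{0,c}(G)$, and it embeds $\overline H_{0,c}(G)$ in $\HH_{Y_G}$
if $G_c=G$.

3. $\Phi_3$ is injective for all $t$ and $c$. Moreover, multiplication
$S(V)\otimes\kk G\otimes S(V^*)\to H_{t,c}(G)$ is bijective.
\end{theoremA}

Parts 1 and 2 contain \cite[Proposition~7.19 and Theorem~7.20]{BB}. The
summary statement \cite[Theorem~G]{BB} asserts an embedding as a subdouble
in $\HH_{V^\circ\oplus Y_G}$ for every $t$. For $t=0$ this is not correct
(Proposition~\ref{prop:t0}), and part 3 repairs it.

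\subsection{The deformed double}

Let $\tau$ be the flip of two tensor factors. For $t'\in\kk$, the algebra
$\HH_{t'}(Y_G)$ of \cite{BB} is generated by $Y_G$, $\kk G$ and $Y_G^*$. Its
relations are the first two in \eqref{eq:heis}, the commutation rule
\[
 [\,[r]^*,[s]\,]=\delta_{r,s}\,(s+t'),
\]
and the vanishing of the spaces of quadratic tensors
\[
 \ker(\id+\Psi)\cap\ker(\id+\tau)\subset Y_G^{\otimes2},\qquad
 \ker(\id+\Psi^*)\cap\ker(\id+\tau)\subset (Y_G^*)^{\otimes2}.
\]

\begin{theoremB}
Let $\operatorname{char}\kk=0$ and $t\ne0$. Suppose that
$\sum_s c_s(1-s)=\kappa\id_V$ with $\kappa\in\kk^\times$, and put
$t'=t/\kappa$. Then $v\mapsto\theta v$, $g\mapsto g$, $f\mapsto\theta'f$
defines an injective homomorphism $H_{t,c}(G)\to\HH_{t'}(Y_G)$.
\end{theoremB}

For an irreducible complex reflection group, $\sum_s c_s(1-s)$ is a scalar by
Schur's lemma, and $\kappa\ne0$ is the genericity condition of
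\cite[Theorem~7.25]{BB}. Theorem~B therefore contains that result.

\section{Braided Heisenberg doubles}
\label{sect:bhd}

This Section proves the few general facts that we need about $\B(Y)$ and
$\HH_Y$, for an arbitrary Yetter-Drinfeld module $Y$.

\subsection{The pairing}

Splitting $\Symm_n$ into cosets of Young subgroups gives the usual
factorisations of the symmetriser \cite{W,M1}. First, $[n]!_\Psi$ has
$[k]!_\Psi\otimes[n-k]!_\Psi$ as a right factor, which is why $I(Y)$ and
$I(Y^*)$ are two-sided ideals. Second,
\begin{equation}
\label{eq:fact}
 [n]!_\Psi=([n-1]!_\Psi\otimes\id)\,[n]_\Psi,\qquad
 [n]_\Psi=\id+\Psi_{n-1}+\dots+\Psi_{n-1}\cdots\Psi_1 .
\end{equation}

As $\Wor(\Psi^*)$ is the transpose of $\Wor(\Psi)$, the pairing
$(\phi,b)=\langle\phi,\Wor(\Psi)b\rangle$ between $T(Y^*)$ and $T(Y)$ has
radicals $I(Y^*)$ and $I(Y)$. Say that tensors in
$Y_{h_1}\otimes\dots\otimes Y_{h_n}$ and in
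$Y^*_{h_1}\otimes\dots\otimes Y^*_{h_n}$ have \emph{type}
$(n,h_1\cdots h_n)$. The braiding commutes with $G$ and preserves types.
Hence both ideals are $G$-stable and graded by type, and the components of
$\B(Y^*)$ and $\B(Y)$ of a given type are dual to each other.

\begin{remark}
\label{rem:dual}
Let $Y^\vee$ be the $G$-module $Y^*$ with $Y_h^*$ placed in $G$-degree
$h^{-1}$. It is a Yetter-Drinfeld module. Since
$\Psi^*(\xi\otimes\eta)=\eta\otimes h^{-1}(\xi)$ for $\eta\in Y_h^*$, its
braiding is $\tau\Psi^*\tau$. Reversing the order of tensor factors thus
matches the two symmetrisers, and $\B(Y^*)=\B(Y^\vee)^{\mathrm{op}}$. This
lets us treat the two halves of $\HH_Y$ by a single argument.
\end{remark}

\subsection{Braided derivatives}

For $h\in G$, an \emph{$h$-derivation} of an algebra with $G$-action is a
linear map $D$ such that $D(ab)=D(a)h(b)+aD(b)$. For $\xi\in Y_h^*$ let
$\partial_\xi$ be the $h$-derivation of $T(Y)$ with
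$\partial_\xi y=\langle\xi,y\rangle$. Extend the notation to $\phi\in T(Y^*)$
by linearity and by
$\partial_{\xi_1\cdots\xi_n}=\partial_{\xi_1}\cdots\partial_{\xi_n}$.

\begin{lemma}
\label{lem:der}
(a) The operators $\partial_\phi$ descend to $\B(Y)$, where they vanish for
$\phi\in I(Y^*)$. If $\phi$ and $b$ have the same degree, then
$\partial_\phi b=(\phi,b)$.

(b) A homogeneous element of $\B(Y)$ of positive degree which is killed by
all $\partial_\xi$, $\xi\in Y^*$, is zero.
\end{lemma}

\begin{proof}
Let $\xi\in Y_h^*$. On $Y^{\otimes n}$ we have
$\partial_\xi=(\id^{\otimes n-1}\otimes\xi)[n]_\Psi$, because both sides send
$y_1\cdots y_n$ to
$\sum_i\langle\xi,y_i\rangle\,y_1\cdots y_{i-1}\,h(y_{i+1}\cdots y_n)$.
By \eqref{eq:fact} and induction, $\partial_\phi b=(\phi,b)$ in equal
degrees. Consequently
\[
 (\psi,\partial_\phi b)=(\psi\phi,b)
 \qquad\text{for all }\psi,\phi\in T(Y^*),\ b\in T(Y).
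\]
The right-hand side is zero if $b\in I(Y)$ or $\phi\in I(Y^*)$. In either
case $\partial_\phi b\in I(Y)$, which proves (a). If $b$ has positive degree
and every $\partial_\xi b$ lies in $I(Y)$, then $b$ is orthogonal to every
$\psi\xi$. So $b\in I(Y)$, which proves (b).
\end{proof}

\subsection{The Fock module}

\begin{lemma}
\label{lem:fock}
Multiplication $\B(Y)\otimes\kk G\otimes\B(Y^*)\to\HH_Y$ is bijective.
\end{lemma}

\begin{proof}
It is surjective by \eqref{eq:heis}. Let $y\in Y$, $g\in G$ and
$\xi\in Y_h^*$ act on $F=\B(Y)\otimes\kk G$ by
\[
 y(b\otimes e)=yb\otimes e,\qquad g(b\otimes e)=g(b)\otimes ge,\qquad
 \xi(b\otimes e)=\partial_\xi b\otimes he .
\]
Relations \eqref{eq:heis} hold because
$g\partial_\xi g^{-1}=\partial_{g(\xi)}$ and
$\partial_\xi(yb)-y\,\partial_\xi b=\langle\xi,y\rangle h(b)$. The ideal
$I(Y)$ clearly acts by zero. A tensor $\phi$ of type $(n,h)$ acts as
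$\partial_\phi\otimes h$, so $I(Y^*)$ acts by zero by
Lemma~\ref{lem:der}(a). Thus $F$ is an $\HH_Y$-module.

Choose dual bases $\{\phi_j\}$ of $\B(Y^*)$ and $\{b_j\}$ of $\B(Y)$, with
$\phi_j$ and $b_j$ of type $(n_j,h_j)$. Suppose that $\sum_j a_j\phi_j=0$ in
$\HH_Y$, where the $a_j\in\B(Y)\otimes\kk G$ are not all zero. Take $i$ with
$a_i\ne0$ and $n_i$ least possible. Then $\partial_{\phi_j}b_i=\delta_{i,j}$
whenever $a_j\ne0$. Acting on $b_i\otimes h_i^{-1}$ gives
$0=a_i(1\otimes1)=a_i$, a contradiction.
\end{proof}

\section{Polynomials in Nichols-Woronowicz algebras}
\label{sect:poly}

In this Section $U$ stands for $V$ or $V^*$; the reflections are the same in
both cases. We construct homomorphisms $S(U)\to\B(Y)$ and find their kernels.

\subsection{Admissible maps}

\begin{definition}
A $G$-linear map $\mu\colon U\to Y$, with components $\mu_h\colon U\to Y_h$,
is \emph{admissible} if $\mu_h=0$ for $h\notin\PR\cup\{1\}$, and $\mu_s$
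vanishes on the fixed hyperplane $U^s$ for each $s\in\PR$.
\end{definition}

For $s\in\PR$ let $\gamma_s$ span $(1-s)U$. Since $s$ acts trivially on
$S(U)/(\gamma_s)$, the divided difference $\Delta_sp=(p-s(p))/\gamma_s$ is a
well-defined $s$-derivation of $S(U)$. Its restriction to $U$ is a linear
form with kernel $U^s$.

It follows that, for $\mu$ admissible and $\xi\in Y_h^*$, \emph{the linear
form $\xi\circ\mu$ extends to an $h$-derivation $D_\xi$ of $S(U)$.} Namely,
$D_\xi$ is a directional derivative if $h=1$, a multiple of $\Delta_h$ if
$h\in\PR$, and zero otherwise.

\begin{lemma}
\label{lem:key}
An admissible map extends to a graded algebra homomorphism
$\mu\colon S(U)\to\B(Y)$, and for all $h\in G$, $\xi\in Y_h^*$,
\begin{equation}
\label{eq:key}
 \partial_\xi\circ\mu=\mu\circ D_\xi .
\end{equation}
\end{lemma}

\begin{proof}
For $u,w\in U$,
\[
 \partial_\xi\bigl(\mu(u)\mu(w)\bigr)
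 =\langle\xi,\mu u\rangle\,\mu(h(w))+\langle\xi,\mu w\rangle\,\mu(u)
 =\mu\bigl(D_\xi(uw)\bigr).
\]
This is symmetric in $u$ and $w$, because $uw=wu$ in $S(U)$. Hence
$[\mu(u),\mu(w)]=0$ by Lemma~\ref{lem:der}(b), and $\mu$ extends to $S(U)$.
The two sides of \eqref{eq:key} agree on $1$ and on $U$, and both obey the
rule $E(pq)=E(p)\mu(h(q))+\mu(p)E(q)$. So they are equal.
\end{proof}

\subsection{The kernel}

\begin{lemma}
\label{lem:ker}
Let $\operatorname{char}\kk=0$, let $\mu$ be admissible, and let $K$ be the
kernel of $\mu\colon S(U)\to\B(Y)$.

(a) If $\mu_1$ is injective, then $K=0$.

(b) If $\mu_1=0$, then $K$ is the ideal $J$ generated by $S(U)^N_+$, where
$N$ is the group generated by the reflections $s$ with $\mu_s\ne0$.
\end{lemma}

\begin{proof}
The ideal $K$ is graded and contains no nonzero constant. By \eqref{eq:key}
it is stable under every $D_\xi$.

(a) All directional derivatives occur among the $D_\xi$, and some iterated
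derivative of a nonzero polynomial is a nonzero constant. So $K=0$.

(b) Up to scalars, the nonzero $D_\xi$ are exactly the $\Delta_s$ with
$\mu_s\ne0$. They kill $S(U)^N_+$, so $J\subseteq K$ by \eqref{eq:key} and
Lemma~\ref{lem:der}(b). Conversely, let $p\in K$ be homogeneous of positive
degree. For each of these $s$ we have $\Delta_sp\in K$, hence
$\Delta_sp\in J$ by induction on the degree, hence $p-s(p)\in J$. The class
of $p$ in $S(U)/J$ is therefore $N$-invariant. So $p$ is congruent modulo $J$
to $\frac1{|N|}\sum_{g\in N}g(p)$, which lies in $J$.
\end{proof}

\section{Rational Cherednik algebras}
\label{sect:cherednik}

It remains to put the two halves together.

\subsection{Triangular homomorphisms}

\begin{proposition}
\label{prop:glue}
Let $\mu\colon V\to Y$ and $\nu\colon V^*\to Y^\vee$ be admissible maps such
that the commutator $[\nu f,\mu v]$ in $\HH_Y$ equals the right-hand side of
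\eqref{eq:cher}. Then $\mu$, $\nu$ extend to a triangular homomorphism
$\Phi\colon H_{t,c}(G)\to\HH_Y$. Its kernel is the ideal
$\langle K^-,K^+\rangle$ generated by the kernels $K^-$ of $S(V)\to\B(Y)$ and
$K^+$ of $S(V^*)\to\B(Y^\vee)$. The multiplication map
\[
 m\colon S(V)/K^-\otimes\kk G\otimes S(V^*)/K^+\to
 H_{t,c}(G)/\langle K^-,K^+\rangle
\]
is bijective.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key} and Remark~\ref{rem:dual}, $\mu$ and $\nu$ induce
embeddings of algebras $\bar\mu\colon S(V)/K^-\to\B(Y)$ and
$\bar\nu\colon S(V^*)/K^+\to\B(Y^*)$. The remaining relations of $H_{t,c}(G)$
hold by $G$-linearity and by hypothesis. So $\Phi$ exists and induces a map
$\bar\Phi$ on $H_{t,c}(G)/\langle K^-,K^+\rangle$.

The defining relations show that $m$ is surjective. By Lemma~\ref{lem:fock},
$\bar\Phi\circ m$ is identified with $\bar\mu\otimes\id\otimes\bar\nu$, which
is injective. Hence $m$ is bijective and $\bar\Phi$ is injective.
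\end{proof}

\subsection{Proof of Theorem A}

The component of $\theta$ in $G$-degree $s$ vanishes on $V^s=\ker\alpha_s$.
The component of $\theta'\colon V^*\to Y_G^\vee$ in $G$-degree $s^{-1}$ is
nonzero and vanishes on $(V^*)^{s^{-1}}=\check\alpha_s^{\perp}$. So the three
pairs of maps $(\mu,\nu)$ in the Theorem are admissible. By \eqref{eq:heis},
\[
 [\theta'f,\theta v]
 =\sum_{s\in\PR}c_s\langle f,\check\alpha_s\rangle\langle\alpha_s,v\rangle\,s
 =\sum_{s\in\PR}c_s\langle f,(1-s)v\rangle\,s ,
\]
and for $\Phi_1$ and $\Phi_3$ the copies of $V^\circ$ add
$t\langle f,v\rangle$ to this. Proposition~\ref{prop:glue} now gives all
three homomorphisms.

Let $\operatorname{char}\kk=0$. For $\Phi_1$ with $t\ne0$, and for $\Phi_3$,
the components $\mu_1$ and $\nu_1$ are injective. Thus $K^\pm=0$ by
Lemma~\ref{lem:ker}(a), and parts 1 and 3 follow. For $\Phi_2$ we have
$\mu_1=0$ and $\nu_1=0$. Lemma~\ref{lem:ker}(b) applies, with $N=G_c$ for
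$\mu$ and $N=G_\PR$ for $\nu$, and gives part 2. \qed

\subsection{Proof of Theorem B}

Write $Y=Y_G$. The tensor $\theta v\otimes\theta w-\theta w\otimes\theta v$
is killed by $\id+\tau$, and by $\id+\Psi=[2]!_\Psi$ in view of
Lemma~\ref{lem:key}. So $\theta(V)$ is commutative in $\HH_{t'}(Y)$, and so
is $\theta'(V^*)$ by Remark~\ref{rem:dual}. Also
\[
 [\theta'f,\theta v]=\sum_{s\in\PR}c_s\langle f,(1-s)v\rangle\,(s+t'),
\]
which is \eqref{eq:cher} because $\kappa t'=t$. We obtain a homomorphism
$M\colon H_{t,c}(G)\to\HH_{t'}(Y)$.

Put $Z=Y^\circ\oplus Y$. We claim that
\[
 \pi(y)=(t'y,y),\qquad \pi(g)=g,\qquad \pi(\xi)=(\xi,\xi)
\]
defines a homomorphism $\pi\colon\HH_{t'}(Y)\to\HH_Z$. Only the quadratic
relations are not immediate from \eqref{eq:heis}. Let $\pi'$, $\pi''$ be the
components of $\pi|_Y$ in $Y^\circ$ and in $Y$. If $r\in Y^{\otimes2}$
satisfies $\tau r=\Psi r=-r$, then the braiding $\Psi_Z$ of $Z$ gives
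\[
 \Psi_Z(\pi\otimes\pi)r
 =(\pi\otimes\pi')\tau r+(\pi\otimes\pi'')\Psi r=-(\pi\otimes\pi)r .
\]
Hence $(\pi\otimes\pi)r$ is zero in $\B(Z)$. The same computation for
$Y^\vee$ deals with the relations in $Y^*$, which proves the claim.

The composite $\pi M$ is the homomorphism of Proposition~\ref{prop:glue} for
the admissible maps $\mu=(t'\theta,\theta)$ and $\nu=(\theta',\theta')$.
Since $\sigma\theta=\kappa\id_V$, both $\mu_1=t'\theta$ and $\nu_1=\sigma^*$
are injective. By Lemma~\ref{lem:ker}(a), $\pi M$ is injective, and therefore
so is $M$. \qed

\subsection{The case $t=0$}

We close by showing that the hypothesis $t\ne0$ in Theorem~A.1 cannot be
removed by choosing a different map.

\begin{proposition}
\label{prop:t0}
Let $\kk=\mathbb C$ and let $G$ be irreducible. For any $c$, no triangular
homomorphism $H_{0,c}(G)\to\HH_{V^\circ\oplus Y_G}$ is injective.
\end{proposition}

\begin{proof}
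Such a homomorphism restricts to $G$-linear maps $\mu$ on $V$ and $\nu$ on
$V^*$. Each $s\in\PR$ acts on the line of $G$-degree $s$ in $Y_G$, and on the
one in $Y_G^\vee$, by a scalar other than $1$. So $\mu_s$ and $\nu_s$ kill
the vectors fixed by $s$, and both maps are admissible. By Schur's lemma,
$\mu_1$ and $\nu_1$ are scalars. Their product is $t=0$, as one sees from the
coefficient of $1\in G$ in \eqref{eq:cher}. By Lemma~\ref{lem:ker}(b), the
homomorphism therefore kills $S(V)^G_+$ or $S(V^*)^G_+$. Both spaces are
nonzero in $H_{0,c}(G)$ by Theorem~A.3.
\end{proof}

\end{document}
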